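\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathsf G}
\newcommand{\iS}[1]{\int_{\Sp^1}{#1}\,d\sigma}

\title[Minimal periods in $\mathrm L^p$]{Minimal periods in $\mathrm L^p$ spaces\\ and a sharp Poincar\'e inequality in $\mathrm W^{1,p}(\Sp^1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A closed orbit of a vector field with Lipschitz constant $L$ has period at least $2\pi/L$ in a Hilbert space, and at least $6/L$ in a Banach space. We prove that the optimal bound in $\mathrm L^p$ is exactly $2\pi/L$ if $3/2\le p\le4$, and that only harmonic motions attain it. This follows from a sharp nonlocal Poincar\'e inequality on the circle. We obtain it by lifting difference quotients to $\Sp^3$, where the interpolation inequalities of the \emph{carr\'e du champ} method apply. Some restriction on $p$ is necessary: if the vector field is only required to be defined on the orbit, shorter periods occur for $p<9-\sqrt{61}$ and for $p>9+\sqrt{61}$. The bound $2\pi/L$ also holds for any norm whose square has a quarter-pinched Hessian, and this pinching constant is optimal.
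\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

An autonomous differential equation cannot have a short periodic orbit unless the Lipschitz constant of the vector field is large. The optimal form of this principle was found by J.~A.~Yorke~\cite{Y} for the Euclidean norm. Our purpose is to obtain it for the norm of $\mathrm L^p$ with $p\neq2$. The approach comes from~\cite{DGM}, where J.~Dolbeault, M.~Garc\'ia-Huidobro and R.~Man\'asevich carry the \emph{carr\'e du champ} method over to $\mathrm W^{1,p}(\Sp^1)$. We borrow their way of making quadratic tools work in $\mathrm L^p$. One compares \emph{squares} of norms, and H\"older's inequality replaces an $\mathrm L^p$ norm by a quadratic form with a weight $|u|^{p-2}$, to which a spectral estimate applies. The new ingredient is a \emph{lifting} of the orbit to $\Sp^1\times\Sp^3$, after which these tools lose nothing on harmonic motions.

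Let $X$ be a real Banach space. We consider non-constant $T$-periodic curves $y\in C^1(\R;X)$ such that
\begin{equation}\label{Lip}
\|y'(t)-y'(s)\|\le L\,\|y(t)-y(s)\|\quad\forall\,s,\,t\in\R\,.
\end{equation}
This condition means that $y'=F(y)$ for a vector field $F$ which is defined, and $L$-Lipschitz, at least on the orbit. We denote by $\tau(X)$ the infimum of $T\,L$ over all such curves. Our main result is the following.

\begin{theorem}\label{Thm:Period}
Assume that $3/2\le p\le4$ and let $X=\mathrm L^p(\Omega,\mu)$, where $(\Omega,\mu)$ is any measure space. Every non-constant $T$-periodic solution of~\eqref{Lip} satisfies
\[
T\,L\ge2\pi\,.
\]
In case of equality, $y(t)=c+a\cos(L\,t)+b\sin(L\,t)$ for some $a$, $b$, $c\in X$. If $\dim X\ge2$, equality is attained by a linear vector field defined on all of $X$, so that $\tau(X)=2\pi$.
\end{theorem}

This covers $\ell^p$, and $\R^n$ with the $\ell^p$ norm. The proof rests on a functional inequality. Let $\Sp^1=\R/2\pi\mathbb Z$ and $d\sigma=dx/(2\pi)$. For a function $y$ on $\Sp^1$ with real or vector values, we set
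\[
\E_p[y]:=\frac12\iint_{\Sp^1\times\Sp^1}\frac{\|y(t)-y(s)\|^p}{|e^{it}-e^{is}|^{p-2}}\,d\sigma(t)\,d\sigma(s)\in[0,+\infty]\,.
\]

\begin{theorem}\label{Thm:Ineq}
Assume that $3/2\le p\le4$. For any real-valued $u\in\mathrm W^{1,p}(\Sp^1)$, we have
\begin{equation}\label{Poincare}
\E_p[u]\le\E_p[u']\,,
\end{equation}
with equality if and only if $u(t)=c+a\cos t+b\sin t$ for some $a$, $b$, $c\in\R$.
\end{theorem}

For $p=2$, this is Wirtinger's inequality. For $p\neq2$, the optimizers of the usual $\mathrm L^p$ Wirtinger inequality are not sinusoidal. The kernel of $\E_p$ is chosen so that $\sin t$ is a critical point of $\E_p[u']-\E_p[u]$ for every $p$.

In 1971, A.~Lasota and J.~A.~Yorke~\cite{LY} extended the bound $2\pi$ to Hilbert spaces and proved that $\tau(X)\ge4$ in any Banach space. S.~Busenberg, D.~Fisher and M.~Martelli improved this to $\tau(X)\ge6$ in~\cite{BFM1}, and showed in~\cite{BFM2} that $6$ is attained in an $\mathrm L^1$ space. The idea of integrating~\eqref{Lip} over all pairs of times is theirs. The closest earlier work is that of M.~A.~C.~Nieuwenhuis, J.~C.~Robinson and S.~Steinerberger~\cite{NRS}, who address the problem of the optimal constant in $\mathrm L^p$. They prove that $T\,L>6$ in strictly convex spaces, and that
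\begin{equation}\label{NRS}
\tau(\mathrm L^p)\ge\frac{4\pi\,(p-1)^{1/p}}{p\,\sin(\pi/p)}\,.
\end{equation}
In the notation of~\cite{DGM}, the right-hand side is $2\pi\sqrt{\lambda_1}$. It is smaller than $2\pi$ for every $p\neq2$, and it exceeds $6$ only for $1.43\lesssim p\lesssim3.35$. To the best of our knowledge, $\tau(\mathrm L^p)$ was not known for any $p\in(1,+\infty)$ other than $2$.

We do not determine $\tau(\mathrm L^p)$ for all $p$, but we show that Theorem~\ref{Thm:Period} cannot hold for all $p$. It fails if $1<p<9-\sqrt{61}\approx1.19$ or $p>9+\sqrt{61}\approx16.81$, and these two numbers are the exact thresholds for the validity of~\eqref{Poincare} near its optimizers.

The plan is as follows. Section~\ref{Sec:proof} contains the proofs of Theorems~\ref{Thm:Period} and~\ref{Thm:Ineq}. The lifting is defined in Section~\ref{Sec:Lifting} and the estimates on $\Sp^3$ are stated in Section~\ref{Sec:Sphere}. We treat $p\ge2$ in Section~\ref{Sec:Large} and $p<2$ in Section~\ref{Sec:Small}. In Section~\ref{Sec:Further} we give an improved inequality, construct the short orbits, and prove that $\tau(X)\ge2\pi$ under an optimal pinching condition on the norm. Open questions are listed in Section~\ref{Sec:Open}. The Fourier coefficients of the weights are estimated in the Appendix.

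\section{Proof of the main result}\label{Sec:proof}

Most of the work is done on real trigonometric polynomials. Vector-valued functions come back in Section~\ref{Sec:End}.

\subsection{A lifting to the three-dimensional sphere}\label{Sec:Lifting}

On $(0,\pi)$, we consider the probability measure $d\nu=\frac2\pi\sin^2h\,dh$ and the functions
\[
\chi_k(h):=\frac{\sin(k\,h)}{\sin h}\,,\quad k\ge1\,,
\]
which form an orthonormal basis of $\mathrm L^2(d\nu)$, with $\chi_1=1$. If $h$ is the distance to a pole of $\Sp^3$, then $d\nu$ is the image of the uniform probability measure, and $-\Delta\chi_k=(k^2-1)\,\chi_k$. To a function $y$ on $\Sp^1$ we associate
\[
\G y(x,h):=\frac{y(x+h)-y(x-h)}{2\sin h}\,,\quad(x,h)\in\Sp^1\times(0,\pi)\,.
\]
This is d'Alembert's formula for radial solutions of the conformal wave equation on $\Sp^3$. The change of variables $t=x+h$, $s=x-h$ gives
\begin{equation}\label{Lift}
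\E_p[y]=\int_{\Sp^1}\int_0^\pi\|\G y\|^p\,d\nu\,d\sigma\,.
\end{equation}
Let $\Pi y(t):=2\int_{\Sp^1}y(s)\cos(t-s)\,d\sigma(s)$ be the first harmonic of $y$. Then
\begin{equation}\label{Mean}
\int_0^\pi\G y(x,h)\,d\nu(h)=(\Pi y)'(x)=\G\Pi y(x,\cdot)\,.
\end{equation}
For $\lambda\ge1$, we set $y_\lambda:=\Pi y+\lambda\,(y-\Pi y)$. We shall prove slightly more than~\eqref{Poincare}, in order to identify the equality cases.

\begin{proposition}\label{Prop:Key}
Assume that $3/2\le p\le4$ and $1\le\lambda\le4/\sqrt{15}$. Then $\E_p[u_\lambda]\le\E_p[u']$ for any real trigonometric polynomial $u$.
\end{proposition}

Let us write $u(t)=a_0+\sum_{k\ge1}a_k\sin(k\,t+\phi_k)$. Up to a translation, we can assume that $\phi_1=0$. With $\psi_k=\phi_k-(k-1)\,\pi/2$, we have
\begin{align}
\G u_\lambda(x,h)&=a_1\cos x+\lambda\sum_{k\ge2}a_k\cos(k\,x+\phi_k)\,\chi_k(h)\,,\label{G0}\\
\G u'\big(x-\tfrac\pi2,h\big)&=a_1\cos x+\sum_{k\ge2}k\,a_k\cos(k\,x+\psi_k)\,\chi_k(h)\,.\label{G1}
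\end{align}
The two functions have the same average in $h$. The other modes are larger in~\eqref{G1} by a factor at least $2/\lambda$, but their phases are different.

\subsection{Interpolation estimates on the sphere}\label{Sec:Sphere}

We use the following inequality, due to M.-F.~Bidaut-V\'eron and L.~V\'eron~\cite{BV} and to W.~Beckner~\cite{Be}. On $\Sp^3$ with its uniform probability measure, for $2\le p\le6$,
\begin{equation}\label{Sphere}
\|v\|_{\mathrm L^p(\Sp^3)}^2\le\|v\|_{\mathrm L^2(\Sp^3)}^2+\frac{p-2}3\,\|\nabla v\|_{\mathrm L^2(\Sp^3)}^2\quad\forall\,v\in\mathrm H^1(\Sp^3)\,.
\end{equation}
We only need $p\le4$, a range which is covered by the \emph{carr\'e du champ} method of D.~Bakry and M.~\'Emery~\cite{BE}.

\begin{lemma}\label{Lem:Sphere}
Let $v=\sum_{k\ge1}c_k\,\chi_k$ be a finite sum with real coefficients. If $2\le p\le4$, then
\begin{equation}\label{Upper}
\sum_{k\ge1}c_k^2\le\|v\|_{\mathrm L^p(d\nu)}^2\le c_1^2+\frac{p-1}4\sum_{k\ge2}k^2\,c_k^2\,.
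\end{equation}
If $4/3\le p\le2$, then
\begin{equation}\label{Lower}
\|v\|_{\mathrm L^p(d\nu)}^2\ge c_1^2+4\,(p-1)\sum_{k\ge2}\frac{c_k^2}{k^2}\,.
\end{equation}
\end{lemma}

\begin{proof}
The first inequality in~\eqref{Upper} holds because $\nu$ is a probability measure. The second one follows from~\eqref{Sphere} and
\[
1+\frac{p-2}3\,(k^2-1)=\frac{p-1}4\,k^2-\frac{(5-p)\,(k^2-4)}{12}\le\frac{p-1}4\,k^2\quad\forall\,k\ge2\,.
\]
If $4/3\le p\le2$, let $S$ be the right-hand side of~\eqref{Lower} and
\[
\tilde v:=c_1+4\,(p-1)\sum_{k\ge2}k^{-2}\,c_k\,\chi_k\,.
\]
We apply~\eqref{Upper} to $\tilde v$ with the exponent $p'=p/(p-1)\in[2,4]$. Since $p'-1=1/(p-1)$, we find $\|\tilde v\|_{\mathrm L^{p'}(d\nu)}^2\le S$. Hence $S=\int_0^\pi v\,\tilde v\,d\nu\le\|v\|_{\mathrm L^p(d\nu)}\,\sqrt S$.
\end{proof}

The phases in~\eqref{G0} and~\eqref{G1} will be controlled by the next lemma, which is proved in Appendix~\ref{Sec:Appendix}. For $p>1$, let
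\[
r_p:=\frac{|p-2|\,|p-4|}{p\,(p+2)}\,,\quad I_k:=\iS{|\cos x|^{p-2}\cos(2\,k\,x)}\,,\quad m_p:=\iS{|\cos x|^p}\,.
\]

\begin{lemma}\label{Lem:Weights}
For any $p>1$, we have
\[
I_1=\frac{p-2}p\,I_0\,,\quad I_2=\frac{(p-2)\,(p-4)}{p\,(p+2)}\,I_0\,,\quad m_p=\frac{p-1}p\,I_0\,.
\]
Assume either that $w=|\cos x|^{p-2}$ with $p>1$, or that $w=(\alpha\cos^2x+\beta)^{\frac p2-1}$ with $2\le p\le4$, $\alpha\ge0$ and $\beta>0$. Then
\[
\left|\iS{w\,\cos(2\,k\,x+\phi)}\right|\le r_p\iS w\quad\forall\,k\ge2\,,\quad\forall\,\phi\in\R\,.
\]
\end{lemma}

\subsection{A first range of exponents}\label{Sec:Large}

For $p\ge2$, Lemma~\ref{Lem:Sphere} reduces the problem to a comparison between two sums of squares on the circle.

\begin{lemma}\label{Lem:Circle}
Assume that $2\le p\le4$ and let
\[
\theta_p:=\frac{3\,p-2}{2\,p}\,\frac{1+r_p}{1-r_p}=\frac{2\,(p-1)\,(3\,p-2)}{p\,(p^2-2\,p+4)}\,.
\]
Consider two finite sums
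\[
P=\alpha\cos^2x+\sum_{k\ge2}b_k\cos^2(k\,x+\phi_k)\,,\quad Q=\alpha\cos^2x+\sum_{k\ge2}c_k\cos^2(k\,x+\psi_k)\,,
\]
with arbitrary phases, $\alpha\ge0$ and $c_k\ge\theta_p\,b_k\ge0$. Then $\iS{P^{p/2}}\le\iS{Q^{p/2}}$.
\end{lemma}

\begin{proof}
Let $q=p/2\in[1,2]$ and $\beta=\frac12\sum_{k\ge2}b_k$. If $\beta=0$, then $P\le Q$ and there is nothing to prove. Otherwise, we set
\[
\rho=\alpha\cos^2x+\beta\,,\quad w=\rho^{q-1}\,,\quad W=\iS w\,,
\]
and
\[
\eta=P-\rho=\frac12\sum_{k\ge2}b_k\cos(2\,k\,x+2\,\phi_k)\,.
\]
For $z\ge-1$, Bernoulli's inequality $(1+z)^{q-1}\le1+(q-1)\,z$, multiplied by $1+z$, gives $(1+z)^q\le1+q\,z+(q-1)\,z^2$. With $z=\eta/\rho$, we obtain
\[
P^q\le\rho^q+q\,w\,\eta+(q-1)\,w\,\frac{\eta^2}\rho\,.
\]
By the Cauchy-Schwarz inequality and $\rho\ge\beta$,
\[
\frac{\eta^2}\rho\le\frac12\sum_{k\ge2}b_k\cos^2(2\,k\,x+2\,\phi_k)=\frac14\sum_{k\ge2}b_k\,\big(1+\cos(4\,k\,x+4\,\phi_k)\big)\,.
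\]
Lemma~\ref{Lem:Weights} therefore shows that
\[
\iS{P^q}\le\iS{\rho^q}+\beta\,W\Big(q\,r_p+\tfrac12\,(q-1)\,(1+r_p)\Big)\,.
\]
On the other hand, $Q^q\ge\rho^q+q\,w\,(Q-\rho)$ by convexity, and Lemma~\ref{Lem:Weights} gives $\iS{w\cos^2(k\,x+\psi_k)}\ge\frac12\,(1-r_p)\,W$ for $k\ge2$. Hence
\[
\iS{Q^q}\ge\iS{\rho^q}+\beta\,W\,q\,\big(\theta_p\,(1-r_p)-1\big)\,.
\]
The two right-hand sides are equal, because $q\,\theta_p\,(1-r_p)=\frac12\,(3\,q-1)\,(1+r_p)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Key} for $2\le p\le4$]
For each $x$, we apply the upper bound of~\eqref{Upper} to~\eqref{G0} and the lower bound to~\eqref{G1}. According to~\eqref{Lift}, this yields
\[
\E_p[u_\lambda]\le\iS{P^{p/2}}\quad\mbox{and}\quad\E_p[u']\ge\iS{Q^{p/2}}\,,
\]
where $P$ and $Q$ are as in Lemma~\ref{Lem:Circle} with
\[
\alpha=a_1^2\,,\quad c_k=k^2\,a_k^2\,,\quad b_k=\lambda^2\,\frac{p-1}4\,c_k\,.
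\]
It remains to check that $\lambda^2\,(p-1)\,\theta_p\le4$. Since $\lambda^2\le16/15$, this follows from
\[
30\,p\,(p^2-2\,p+4)-16\,(p-1)^2\,(3\,p-2)=(4-p)\,(18\,p^2+4\,p+8)\ge0\,.\qedhere
\]
\end{proof}

\subsection{An extension to exponents below two}\label{Sec:Small}

When $p<2$, the roles are exchanged. The estimate on the sphere is applied to $u'$, while $u_\lambda$ is handled by H\"older's inequality with the weight $|\cos x|^{p-2}$, in the manner of~\cite[Section~2.2]{DGM}.

\begin{proof}[Proof of Proposition~\ref{Prop:Key} for $3/2\le p<2$]
H\"older's inequality with exponents $2/p$ and $2/(2-p)$ gives
\[
\E_p[u_\lambda]^{2/p}\le m_p^{\frac2p-1}\int_{\Sp^1}\int_0^\pi|\cos x|^{p-2}\,(\G u_\lambda)^2\,d\nu\,d\sigma\,.
\]
We use the orthonormality of the functions $\chi_k$ in~\eqref{G0}, and then Lemma~\ref{Lem:Weights}, to obtain
\begin{equation}\label{Small1}
\E_p[u_\lambda]^{2/p}\le m_p^{2/p}\Big(a_1^2+\lambda^2\,\frac{p\,(1+r_p)}{2\,(p-1)}\sum_{k\ge2}a_k^2\Big)\,.
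\end{equation}
Next we apply~\eqref{Lower} to~\eqref{G1} for each $x$:
\[
\E_p[u']\ge\iS{\Big(a_1^2\cos^2x+4\,(p-1)\sum_{k\ge2}a_k^2\cos^2(k\,x+\psi_k)\Big)^{p/2}}\,.
\]
Since $p/2<1$, the reverse Minkowski inequality for nonnegative functions shows that
\begin{equation}\label{Small2}
\E_p[u']^{2/p}\ge m_p^{2/p}\Big(a_1^2+4\,(p-1)\sum_{k\ge2}a_k^2\Big)\,.
\end{equation}
In this range, $p\,(1+r_p)=2\,\big((p-1)^2+3\big)/(p+2)$. The right-hand side of~\eqref{Small1} is thus bounded by that of~\eqref{Small2} as soon as
\[
\lambda^2\le\frac{4\,(p+2)}{1+3\,(p-1)^{-2}}\,.
\]
This quantity is increasing in $p$ and equals $14/13>16/15$ at $p=3/2$.
\end{proof}

\subsection{The inequality and the bound on the period}\label{Sec:End}

\begin{proof}[Proof of Theorems~\ref{Thm:Period} and~\ref{Thm:Ineq}]
Let $y$ be either a real function in $\mathrm W^{1,p}(\Sp^1)$ or a function in $C^1(\Sp^1;X)$ with $X=\mathrm L^p(\Omega,\mu)$. In both cases $\E_p[y]$ is finite, since the $\mathrm L^p$ norm of $y(\cdot+h)-y(\cdot-h)$ is at most $2\min\{h,\pi-h\}$ times that of $y'$. Let $\lambda=32/31<4/\sqrt{15}$.

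The Fej\'er means $y^N$ of $y$ are trigonometric polynomials which converge uniformly to $y$. In the vector-valued case, we apply Proposition~\ref{Prop:Key} to $t\mapsto y^N(t)(\omega)$ and integrate with respect to $\omega\in\Omega$. In both cases, we get
\[
\E_p\big[(y^N)_\lambda\big]\le\E_p\big[(y^N)'\big]\le\E_p[y']\,.
\]
The last inequality holds because $\E_p$ is convex and translation invariant, and $(y^N)'$ is an average of translates of $y'$. Fatou's lemma yields $\E_p[y_\lambda]\le\E_p[y']$. Since $y=\frac{31}{32}\,y_\lambda+\frac1{32}\,\Pi y$, we deduce that
\begin{equation}\label{Improved}
\E_p[y]\le\frac{31}{32}\,\E_p[y']+\frac1{32}\,\E_p[\Pi y]\,.
\end{equation}
By~\eqref{Lift}, \eqref{Mean} and Jensen's inequality, $\E_p[\Pi y]\le\E_p[y]$. As $\|\cdot\|^p$ is strictly convex, equality requires $\G y=\G\Pi y$, which means that $y-\Pi y$ is constant. Hence $\E_p[y]\le\E_p[y']$, with equality only if $y-\Pi y$ is constant. Conversely, if $y-\Pi y$ is constant, then $y'$ and $y(\cdot+\pi/2)$ differ by a constant and equality holds. This proves Theorem~\ref{Thm:Ineq}.

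Now let $y$ be a non-constant $T$-periodic solution of~\eqref{Lip}. The product $T\,L$ is invariant under a rescaling of time, so we may assume that $T=2\pi$. Then
\[
0<\E_p[y]\le\E_p[y']\le L^p\,\E_p[y]<+\infty\,.
\]
This shows that $L\ge1$, and that $y-\Pi y$ is constant if $L=1$.

Finally, if $\dim X\ge2$, we can choose two nonnegative functions $e_1$, $e_2\in X$ of norm $1$ with disjoint supports. By H\"older's inequality, the linear map
\[
F(z)=e_2\int_\Omega e_1^{p-1}\,z\,d\mu-e_1\int_\Omega e_2^{p-1}\,z\,d\mu
\]
has norm $1$, and $y(t)=e_1\cos t+e_2\sin t$ solves $y'=F(y)$.
\end{proof}

\section{Further results and consequences}\label{Sec:Further}

We first record two by-products of the proof. We then examine what happens for other exponents and for other norms.

\subsection{An improvement of the inequality}\label{Sec:Improved}

Inequality~\eqref{Improved} controls the gap between a function and its first harmonic. In particular, it quantifies the equality case of Theorem~\ref{Thm:Period}.

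\begin{corollary}\label{Cor:Improved}
Assume that $3/2\le p\le4$ and $X=\mathrm L^p(\Omega,\mu)$. For any $y\in C^1(\Sp^1;X)$,
\[
\E_p[y']-\E_p[y]\ge\frac1{31}\,\big(\E_p[y]-\E_p[\Pi y]\big)\ge0\,.
\]
If $y$ is non-constant and satisfies~\eqref{Lip}, then
\[
\E_p[\Pi y]\ge\big(1-31\,(L^p-1)\big)\,\E_p[y]\,.
\]
\end{corollary}

Since the same functional appears on both sides of~\eqref{Poincare}, the inequality can be iterated. This gives the optimal bound for equations of any order.

\begin{corollary}\label{Cor:Order}
Assume that $3/2\le p\le4$, $X=\mathrm L^p(\Omega,\mu)$ and $n\ge1$. If $y$ is a non-constant $T$-periodic solution of $y^{(n)}=F(y)$, where $F$ is $L$-Lipschitz on the orbit, then $T\ge2\pi\,L^{-1/n}$. The constant is optimal if $\dim X\ge2$.
\end{corollary}

\begin{proof}
If $T=2\pi$, then $\E_p[y]\le\E_p[y']\le\dots\le\E_p[y^{(n)}]\le L^p\,\E_p[y]$. The general case follows by scaling. For the optimality, we take the $n$-th power of the linear map of Section~\ref{Sec:End}.
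\end{proof}

\subsection{Shorter periods for small and large exponents}\label{Sec:Counter}

Let $p_\pm:=9\pm\sqrt{61}$ be the roots of $p^2-18\,p+20$. For $p>1$, the condition $r_p<3/5$ is equivalent to $p_-<p<p_+$.

\begin{theorem}\label{Thm:Threshold}
Let $p\in(1,+\infty)$.
\begin{enumerate}
\item[(i)] If $p_-<p<p_+$, then~\eqref{Poincare} holds for $u(t)=\sin t+v(t)$, whenever $\Pi v=0$ and $v$ is small enough in $C^2(\Sp^1)$.
\item[(ii)] If $p<p_-$ or $p>p_+$, then~\eqref{Poincare} fails for some such functions, with $v$ arbitrarily small. Moreover $\tau(\ell^p_n)<2\pi$ for $n$ large enough, and $\tau(X)<2\pi$ for any infinite-dimensional $\mathrm L^p$ space $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
With $w=|\cos x|^{p-2}$, we write
\begin{equation}\label{Taylor}
|\cos x+b|^p=|\cos x|^p+p\,w\,b\cos x+\tfrac12\,p\,(p-1)\,w\,b^2+R(x,b)
\end{equation}
and set $\omega_\varepsilon(x):=\sup_{0<|b|\le\varepsilon}|R(x,b)|/b^2$. This function tends to $0$ as $\varepsilon\to0$ wherever $\cos x\neq0$. For $\varepsilon\le1$, it is bounded by a constant if $p\ge2$, and by a multiple of $w$ if $p<2$. Hence $\omega_\varepsilon\to0$ in $\mathrm L^1(\Sp^1)$.

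\smallskip
(i) Let $v=a_0+\sum_{k\ge2}a_k\sin(k\,t+\phi_k)$. We have $|\G v|\le\varepsilon$ and $|\G v'|\le\varepsilon$ if $v$ is small in $C^2(\Sp^1)$. We insert~\eqref{G0}, with $\lambda=1$, and~\eqref{G1} in~\eqref{Taylor} and integrate first in $h$, so that the linear terms vanish. Lemma~\ref{Lem:Weights} gives
\[
\E_p[u']-\E_p[u]\ge\sum_{k\ge2}\Big(\tfrac14\,p\,(p-1)\,I_0\,\big(k^2-1-r_p\,(k^2+1)\big)-(k^2+1)\,\|\omega_\varepsilon\|_{\mathrm L^1(d\sigma)}\Big)\,a_k^2\,.
\]
Since $k^2-1\ge\frac35\,(k^2+1)$ and $r_p<3/5$, all terms are nonnegative for small $\varepsilon$.

\smallskip
(ii) In this range $I_2=r_p\,I_0$ with $r_p>3/5$. We define
\[
D:=\tfrac14\,p\,(p-1)\,(5\,I_2-3\,I_0)>0
\]
and
\[
J:=\iS{w\cos x\,\cos(3\,x)}=\frac{I_1+I_2}2=\frac{(p-1)\,(p-2)}{p\,(p+2)}\,I_0\neq0\,,
\]
and we consider
\[
u(t)=\sin t+\varepsilon\sin(2\,t)+\delta\sin(3\,t)\quad\mbox{with}\quad\delta=-\,\frac{D\,\varepsilon^2}{4\,p\,J}\,.
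\]
Then
\begin{align*}
\G u(x,h)&=\cos x+\varepsilon\,\chi_2\cos(2\,x)+\delta\,\chi_3\cos(3\,x)\,,\\
\G u'\big(x-\tfrac\pi2,h\big)&=\cos x+2\,\varepsilon\,\chi_2\sin(2\,x)-3\,\delta\,\chi_3\cos(3\,x)\,.
\end{align*}
This time we integrate~\eqref{Taylor} in $x$ only. The terms of order $\varepsilon$ vanish because they change sign under $x\mapsto x+\pi$. Uniformly in $h\in[0,\pi]$, we obtain
\begin{align*}
\iS{|\G u|^p}&=m_p+p\,J\,\delta\,\chi_3+\tfrac14\,p\,(p-1)\,(I_0+I_2)\,\varepsilon^2\,\chi_2^2+o(\varepsilon^2)\,,\\
\iS{|\G u'|^p}&=m_p-3\,p\,J\,\delta\,\chi_3+p\,(p-1)\,(I_0-I_2)\,\varepsilon^2\,\chi_2^2+o(\varepsilon^2)\,.
\end{align*}
Since $\chi_2^2=1+\chi_3$, our choice of $\delta$ leads to
\begin{equation}\label{Gain}
\iS{|\G u'|^p}-\iS{|\G u|^p}=-\,D\,\varepsilon^2+o(\varepsilon^2)\,.
\end{equation}
Let us fix $\varepsilon>0$ so small that the left-hand side is bounded above by a negative constant on $[0,\pi]$. An integration in $h$ shows that~\eqref{Poincare} fails.

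Next we consider the curve $y(t)=\big(u(t+2\pi j/n)\big)_{1\le j\le n}$ in $\ell^p_n$. The quantities $\frac1n\,\|\G y(x,h)\|^p$ and $\frac1n\,\|\G y'(x,h)\|^p$ are Riemann sums for the two integrals in~\eqref{Gain}, and they converge uniformly in $(x,h)$ as $n\to+\infty$. For large $n$, there is therefore $L<1$ such that $\|\G y'\|\le L\,\|\G y\|$ everywhere. This is~\eqref{Lip}, with $T=2\pi$. Any infinite-dimensional $\mathrm L^p$ space contains $\ell^p_n$ isometrically, which completes the proof.
\end{proof}

\subsection{Pinched norms}\label{Sec:Pinched}

Let $X$ be a real Hilbert space with norm $|\cdot|$. We say that another norm $\|\cdot\|$ on $X$ is \emph{$\kappa$-pinched} if there are constants $0<m\le M\le\kappa\,m$ such that
\[
\|\cdot\|^2-m\,|\cdot|^2\quad\mbox{and}\quad M\,|\cdot|^2-\|\cdot\|^2
\]
are both convex. For a smooth norm, this means that the Hessian of $\frac12\,\|\cdot\|^2$ lies between $m$ and $M$. For this class of norms, the lifting gives a complete answer.

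\begin{theorem}\label{Thm:Pinched}
If the norm of $X$ is $4$-pinched, then $\tau(X)\ge2\pi$. For any $\kappa>4$, there is a $\kappa$-pinched norm on $\R^6$ for which $\tau<2\pi$.
\end{theorem}

\begin{proof}
Let $y$ be a trigonometric polynomial with values in $X$, and $g=\G(y-\Pi y)$. We apply Jensen's inequality in $h$ to the two convex functions above. By~\eqref{Mean}, and with $\E_2$ computed for the norm $\|\cdot\|$, we get
\[
\E_2[y]\le\E_2[\Pi y]+M\iint|g|^2\,d\nu\,d\sigma\,,\quad\E_2[y']\ge\E_2[\Pi y']+m\iint|\partial_xg|^2\,d\nu\,d\sigma\,.
\]
Here $\E_2[\Pi y']=\E_2[\Pi y]$, because $\Pi y'$ is a translate of $\Pi y$. The function $g$ only contains frequencies $k\ge2$ in $x$, so that $\iint|\partial_xg|^2\,d\nu\,d\sigma\ge4\iint|g|^2\,d\nu\,d\sigma$. Hence $\E_2[y]\le\E_2[y']$ if $M\le4\,m$. We conclude with Fej\'er means as in Section~\ref{Sec:End}.

\smallskip
Now let $\kappa>4$ and choose $\beta\in(3/5,1)$ such that $(1+\beta)/(1-\beta)<\kappa$. For a small $\eta>0$, let $\zeta:[0,+\infty)\to[0,1]$ be smooth, equal to $1$ near $0$ and to $0$ on $[\eta,+\infty)$, with $|s\,\zeta'(s)|+|s^2\,\zeta''(s)|\le\eta$. A slowly varying function of $\log s$ has these properties. For $Z=(z_1,z_2,z_3)\in\mathbb C^3\approx\R^6$, we define
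\[
N(Z):=|Z|^2-\beta\,\zeta\Big(\frac{|z_2|}{|z_1|}\Big)\,\frac{\mathrm{Re}\,(z_2^2\,\bar z_1^4)}{|z_1|^4}+\eta\,\frac{\mathrm{Re}\,(z_3\,\bar z_1^3)}{|Z|^2}\,,
\]
where the second term is $0$ if $z_1=0$, and $N(0)=0$. The function $N$ is continuous, even, $2$-homogeneous, and smooth outside of $\{z_1=z_2=0\}$.

The Hessian of the third term is $O(\eta)$. On the support of the second term we have $|z_2|\le\eta\,|z_1|$, so any contribution to its Hessian in which a derivative falls on $\zeta$ or on $z_1$ is also $O(\eta)$. What remains is $-\beta\,\zeta$ times the Hessian of the quadratic form $z_2\mapsto\mathrm{Re}\,(z_2^2\,\bar z_1^4)/|z_1|^4$, whose eigenvalues are $\pm2$. Thus the Hessian of $N/2$ lies between $1-\beta-C\,\eta$ and $1+\beta+C\,\eta$, for an absolute constant $C$. The corresponding convexity properties hold on the lines which avoid $\{z_1=z_2=0\}$, and on all lines by continuity. We fix $\eta$ so small that $\sqrt N$ is a $\kappa$-pinched norm.

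Let $y(t)=(e^{it},\varepsilon\,e^{2it},\delta\,e^{3it})$ with $4\,\eta\,\delta=(5\,\beta-3)\,\varepsilon^2$. Then
\[
\G y=i\,\big(e^{ix},\varepsilon\,\chi_2\,e^{2ix},\delta\,\chi_3\,e^{3ix}\big)\,,\quad\G y'=-\,\big(e^{ix},2\,\varepsilon\,\chi_2\,e^{2ix},3\,\delta\,\chi_3\,e^{3ix}\big)\,.
\]
For small $\varepsilon$, the cut-off is equal to $1$ at these points and, uniformly in $(x,h)$,
\begin{align*}
N(\G y)&=1+(1+\beta)\,\varepsilon^2\,\chi_2^2-\eta\,\delta\,\chi_3+O(\varepsilon^4)\,,\\
N(\G y')&=1+4\,(1-\beta)\,\varepsilon^2\,\chi_2^2+3\,\eta\,\delta\,\chi_3+O(\varepsilon^4)\,.
\end{align*}
Using $\chi_2^2=1+\chi_3$ again, we find that $N(\G y')-N(\G y)=-\,(5\,\beta-3)\,\varepsilon^2+O(\varepsilon^4)$. Hence~\eqref{Lip} holds with $T=2\pi$ and some $L<1$.
\end{proof}

\section{Concluding remarks and open questions}\label{Sec:Open}

The bound~\eqref{NRS} is obtained by applying an $\mathrm L^p$ Wirtinger inequality to the differences $y(\cdot+h)-y(\cdot-h)$ for a fixed $h$. This ignores the fact that all these differences come from the same function. After the lifting, that information becomes the orthogonality of the functions $\chi_k$. The gap between the first two harmonics is then large enough to absorb the losses in H\"older's inequality, for a whole interval of exponents.

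We do not know whether $\tau(\mathrm L^p)=2\pi$ for $p_-\le p<3/2$ or for $4<p\le p_+$. The endpoints $3/2$ and $4$ reflect the method: the first inequality in~\eqref{Upper}, for instance, loses a factor $p-1$ in the second order term near constants. Since $\mathrm L^q(0,1)$ embeds isometrically in $\mathrm L^p(0,1)$ if $1\le p\le q\le2$, see~\cite{BDK}, the function $p\mapsto\tau(\mathrm L^p(0,1))$ is nondecreasing on $[1,2]$. There is therefore a single threshold below $2$, and it lies in $[p_-,3/2]$. Theorem~\ref{Thm:Threshold} suggests $p_-$ as a candidate, but the transition could also be caused by orbits which are far from harmonic motions.

Finally, the vector fields of Theorems~\ref{Thm:Threshold} and~\ref{Thm:Pinched} are defined only on their orbits, and we do not claim that they extend to the whole space with the same Lipschitz constant. Globally defined fields might obey the bound $2\pi/L$ for a larger set of exponents. This distinction does not affect Theorem~\ref{Thm:Period}, which is optimal in both settings.

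\appendix
\section{Fourier coefficients of the weights}\label{Sec:Appendix}

Here we prove Lemma~\ref{Lem:Weights}. The weights are even, so it is enough to consider $\phi=0$.

\subsubsection*{$\bullet$ The weight $|\cos x|^{p-2}$}
For $p>1$, the function $|\cos x|^{p-2}\cos x\,\sin\big((2\,k+1)\,x\big)$ is periodic and absolutely continuous. Its derivative has zero average, which reads
\[
(p+2\,k)\,I_{k+1}=(p-2-2\,k)\,I_k\quad\forall\,k\ge0\,.
\]
This gives the values of $I_1$, $I_2$ and $m_p=(I_0+I_1)/2$. As $|p-2-2\,k|\le p+2\,k$, the sequence $|I_k|$ is nonincreasing. Hence $|I_k|\le|I_2|=r_p\,I_0$ for any $k\ge2$.

\subsubsection*{$\bullet$ The regularized weight}
If $p=2$, $p=4$ or $\alpha=0$, the Fourier coefficients under consideration vanish. Otherwise, by homogeneity, we can take $w_\varepsilon=(\varepsilon+\cos^2x)^s$ with $s=p/2-1\in(0,1)$ and $\varepsilon>0$. We use
\[
z^s=\frac{\sin(\pi s)}\pi\int_0^{+\infty}\Big(1-\frac t{t+z}\Big)\,t^{s-1}\,dt\quad\forall\,z\ge0\,,
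\]
and the Fourier coefficients of the Poisson kernel, in the form
\[
\iS{\frac{\cos(2\,k\,x)}{t+\cos^2x}}=(-1)^k\,f_k(t)\,,\quad f_k(t):=\frac{\big(\sqrt t+\sqrt{t+1}\,\big)^{-2k}}{\sqrt{t\,(t+1)}}\,.
\]
For $k\ge1$ and $\varepsilon\ge0$, Fubini's theorem gives
\[
\left|\iS{w_\varepsilon\cos(2\,k\,x)}\right|=\frac{\sin(\pi s)}\pi\int_0^{+\infty}f_k(t+\varepsilon)\,t^s\,dt\,.
\]
Since $f_k$ is decreasing, the right-hand side is at most its value $|I_k|$ at $\varepsilon=0$. For $k\ge2$, we conclude with $|I_k|\le r_p\,I_0\le r_p\iS{w_\varepsilon}$.\qed

\end{document}
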